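\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{toptheorem}{Theorem}
\newtheorem{topcorollary}[toptheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\mathbf{Div}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Mlog}{\mathfrak M^{\log}_{g,n}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\oM}{\overline{M}\vphantom{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
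\newcommand{\NN}{\mathbf N}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}

\begin{document}

\title{Finiteness of the logarithmic Abel--Jacobi section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A piecewise linear function on a logarithmic curve determines a line bundle. Marcus and Wise proved that the resulting morphism to the universal Picard space is a finite, unramified, logarithmic monomorphism. We give a short proof, over the integers, for all prestable curves and all multidegrees. It uses no theory of minimal logarithmic structures and no logarithmic valuative criterion. Properness comes down to the fact that $x$ is an irreducible element in the local ring of a node $xy=t$ over a discrete valuation ring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a vector of integers $\mathbf a=(a_1,\ldots,a_n)$. The rule that assigns $\cO_C(\sum a_ip_i)$ to a smooth pointed curve $(C,p_1,\ldots,p_n)$ is a section of the universal Picard space $\Pic_{g,n}$, known as the Abel--Jacobi section. When $C$ acquires nodes, this line bundle has many limits, and they depend on how the nodal curve is approached.

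Marcus and Wise \cite{MW} account for all of these limits with a single moduli problem. Their stack $\Div_{g,\mathbf a}$ parameterizes logarithmic curves together with a piecewise linear function $\alpha$ on the dual graph, taken up to constants, whose slopes on the legs are $\mathbf a$. It lies over the stack $\Mlog$ of prestable logarithmic curves, and $\alpha\mapsto\cO_C(\alpha)$ extends the Abel--Jacobi section to it. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{toptheorem}[Marcus--Wise] \label{thm:main}
The stack $\Div_{g,\mathbf a}$ is representable by an algebraic stack with a fine logarithmic structure, and is logarithmically \'etale and birational over $\Mlog$. The morphism
\[
\aj:\Div_{g,\mathbf a}\to\Pic_{g,n}
\]
is a logarithmic monomorphism, and is finite and unramified on the underlying algebraic stacks.
\end{toptheorem}

The first sentence is proved below as Corollary~\ref{cor:algebraic} and the second as Theorem~\ref{thm:finite}. Pulling back along the section $\omega^{\otimes k}:\overline{\mathcal M}_{g,n}\to\Pic_{g,n}$ gives the properness of the pluricanonical double ramification loci. We also obtain the local form of $\aj$.

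\begin{topcorollary} \label{cor:local}
Smooth-locally on $\Pic_{g,n}$, the morphism $\aj$ is a finite disjoint union of closed embeddings of logarithmic schemes.
\end{topcorollary}

The result is announced in \cite[Theorem~1]{MW} with the words ``closed embedding'', and is stated precisely and proved in \cite[Section~4.2 and Theorem~4.3.2]{MW}. Theorem~\ref{thm:main} is that precise statement, with no added hypothesis. The map of underlying stacks is not in general a closed embedding globally, as is already visible in \cite[Section~4.4]{MW}. We work out an example in Section~\ref{sec:example}.

\subsection*{The simplification}

The main saving is in the proof of properness. In \cite{MW}, the valuative criterion is checked at arbitrary points of $\Div_{g,\mathbf a}$. The generic curve may then be nodal, and one must decide which logarithmic structure to put on the valuation ring. This leads to a valuative criterion for logarithmic structures that need not be quasicoherent, and to a study of divisors and local cohomology on non-noetherian curves \cite[Sections~3.5 and~3.6]{MW}.

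We first write down toric charts, which show that smooth curves are dense in $\Div_{g,\mathbf a}$. Only discrete valuation rings with smooth generic curve then need to be tested. Such a ring has an evident logarithmic structure, and a factorization argument of a few lines shows that piecewise linear functions over it are the same as vertical Cartier divisors.

The other steps also shorten. The charts represent the functor by inspection, so we need neither minimal objects nor the stack of logarithmic structures. Their coordinates are the gluing parameters of $\cO_C(-\alpha)$ around the cycles of the dual graph. This gives unramifiedness without the universal cover and the quotient logarithmic structures of \cite[Section~4.3]{MW}. Finally, one inequality (Lemma~\ref{lem:bound}) gives both injectivity and quasicompactness, with no stratification, induction, or seesaw theorem.

\subsection*{Related work}

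The closest earlier work besides \cite{MW} is that of Holmes \cite{Holmes}. For stable curves and multidegree zero, he resolves the Abel--Jacobi section by gluing normal toric charts, studies its extension along one-parameter smoothings, and proves that the double ramification locus is proper. His Section~5 describes the universal line bundle at a geometric point by gluing, and Proposition~\ref{prop:gluing} is a version of that description in families. The non-normal charts are due to Holmes and Schmitt \cite{HS}, and they are derived from the minimal logarithmic structures of \cite{MW} in \cite{HPS}. Here they are open subfunctors of $\Div_{g,\mathbf a}$ from the outset, so there is no fan to construct and no gluing of charts to check.

Lemma~\ref{lem:bound} combines the finiteness of twists of Farkas and Pandharipande \cite{FP} with the maximum principle, whose use in this setting is credited in \cite{MW} to Levine. Lemma~\ref{lem:vertical} is a special case of Kato's description of a logarithmically regular structure \cite[Theorem~11.6]{Kato-Toric}, which also underlies the N\'eron mapping property in \cite{HMOP}. We prove the case we need directly. Thus the individual ingredients have precedents. Our contribution is to show that these elementary forms of them suffice for all of Theorem~\ref{thm:main}. The proof quotes only general facts about curves, Picard spaces, and logarithmic schemes, and in particular makes no use of the logarithmic Picard group \cite{MoW}.

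\subsection*{Conventions and notation}

We work over $\ZZ$. Logarithmic structures are defined in the \'etale topology \cite{Kato-Log} and, as in \cite{MW}, are integral but not necessarily saturated. We write $M_S$ multiplicatively and $\oM_S=M_S/\cO_S^\ast$ additively. The stalks of $\oM_S^\gp$ are partially ordered, with $\beta\geq\alpha$ when $\beta-\alpha\in\oM_S$. The lifts to $M_S^\gp$ of a section $\alpha$ of $\oM_S^\gp$ form an $\cO_S^\ast$-torsor, whose line bundle is denoted $\cO_S(-\alpha)$. The words finite, unramified, smooth, and proper refer to underlying schemes or stacks.

\section{Review of logarithmic curves}

\subsection{Piecewise linear functions} \label{sec:pl}

Logarithmic curves are parameterized by the stack $\Mlog$ of prestable curves with its boundary logarithmic structure \cite{FKato}. Let $\pi:C\to S$ be a logarithmic curve over an algebraically closed field, and orient its dual graph. Away from the nodes and markings, $\oM_C^\gp$ is the constant sheaf $\oM_S^\gp$. At a marking it has an extra summand $\ZZ$, and the component of a section in this summand is its slope on the leg.

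At the node of an edge $e:v\to w$, there are \'etale local sections $x_e,y_e$ of $M_C$, restricting to coordinates on the branches at $v$ and $w$ respectively, with $x_ey_e=t_e\in M_S$. The image $\delta_e\in\oM_S$ of $t_e$ is nonzero. The stalk of $\oM_C^\gp$ at the node is $\oM_S^\gp\oplus\ZZ\bar x_e$, and $\bar x_e$ generizes to $0$ on the first branch and to $\delta_e$ on the second. Apart from its slopes on the legs, a section $\alpha$ of $\oM_C^\gp$ therefore consists of values $\alpha(v)\in\oM_S^\gp$ and slopes $\lambda_e\in\ZZ$ such that
\begin{equation} \label{eqn:pl}
\alpha(w)-\alpha(v)=\lambda_e\delta_e\qquad\text{for every edge } e:v\to w.
\end{equation}
Reversing an edge changes the sign of its slope. We regard the first homology of an oriented graph with edge set $E$ as a subgroup of $\ZZ^E$. As the graph is connected, the slopes determine $\alpha$ up to a constant, and a vector $\lambda\in\ZZ^E$ occurs if and only if
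\begin{equation} \label{eqn:cycle}
\sum_e\gamma_e\lambda_e\delta_e=0\qquad\text{for every cycle }\gamma.
\end{equation}

\subsection{Combinatorial charts}

We use the usual local coordinates on the moduli of curves, under the name given to them in \cite{Holmes}.

\begin{definition}
A \emph{combinatorial chart} consists of a strict smooth morphism $B\to\Mlog$ from a scheme of finite type over $\ZZ$, over which the curve $C_B$ is projective, an oriented graph $\Gamma$ with edge set $E$, and a strict smooth morphism $(t_e):B\to\Aff^E$, such that
\begin{enumerate}[label=(\roman*)]
\item the nonsmooth locus of $C_B\to B$ is a disjoint union of nodes $q_e$, $e\in E$, where $q_e$ maps isomorphically to $\{t_e=0\}$, has local equation $x_ey_e=t_e$, and has ordered branches;
\item these data identify the oriented dual graph of each geometric fiber $C_b$ with the graph obtained from $\Gamma$ by contracting the edges with $t_e(b)\neq0$.
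\end{enumerate}
A \emph{center} is a geometric point of $B$ where every $t_e$ vanishes.
\end{definition}

By the deformation theory of nodal curves, every geometric point of $\Mlog$ lifts to a center of some combinatorial chart. See \cite[Section~2]{Holmes} and, for (ii) over a general base, \cite[Section~2]{CGHMS}. A subscript $B$ will denote base change to $B$.

\subsection{The Picard space and the valuative criterion}

We write $\Pic_{g,n}$ for the sheaf $R^1\pi_\ast\cO^\ast$ of the universal curve, with logarithmic structure pulled back from $\Mlog$. Relative to $\Mlog$ it is an algebraic space, locally of finite presentation, whose diagonal is a locally closed embedding \cite[Section~8.3, Theorem~1]{BLR}.

The only valuative criterion we need is the following one for schemes.

\begin{theorem}[{\cite[Tag~0208]{Stacks}}] \label{thm:valuative}
Let $X\to Y$ be a morphism of finite type between noetherian schemes. Suppose that, for every generic point $\eta$ of an irreducible component of $X$ and every discrete valuation ring $R$ with fraction field $\kappa(\eta)$, each morphism $\Spec R\to Y$ extending $\eta\to Y$ has exactly one lift to $X$ extending $\eta\to X$. Then $X\to Y$ is proper.
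\end{theorem}

\section{The Abel--Jacobi section in toric coordinates}

\subsection{Logarithmic divisors}

\begin{definition}
An $S$-point of $\Div_{g,\mathbf a}$ is an $S$-point $\pi:C\to S$ of $\Mlog$ together with a section $\alpha$ of $\pi_\ast(\oM_C^\gp)/\oM_S^\gp$ having slope $a_i$ on the $i$th leg. We call $\alpha$ a \emph{logarithmic divisor}, and define $\aj(\alpha)$ to be the class of $\cO_C(\alpha)$.
\end{definition}

In \cite{MW} a logarithmic divisor is presented as a map from $C$ to an $\oM_S^\gp$-torsor. Trivializing the torsor locally gives the definition above.

The weights can be removed at once. The marking $p_i$ defines a global section of $\oM_C$, supported on $p_i$, with slope $1$ on the $i$th leg and line bundle $\cO_C(p_i)$. Adding the combination of these sections with coefficients $a_i$ is an isomorphism $\Div_{g,\mathbf 0}\to\Div_{g,\mathbf a}$, which covers the automorphism of $\Pic_{g,n}$ given by tensoring with $\cO_C(\sum a_ip_i)$. \emph{We therefore take $\mathbf a=\mathbf 0$, and drop the logarithmic structure at the markings.} We write $\Div$ and $\Pic$ for the two stacks. Both are sheaves of groups over $\Mlog$, and $\aj$ is a homomorphism.

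Fix a combinatorial chart. For $\lambda\in\ZZ^E$ and $\gamma\in H_1(\Gamma)$, let $\lambda\gamma=(\lambda_e\gamma_e)_e$, and put
\[
P_\lambda=\NN^E+\{\lambda\gamma \mid \gamma\in H_1(\Gamma)\}\subset\ZZ^E,
\qquad
U_\lambda=B\times_{\Aff^E}\Spec\ZZ[P_\lambda].
\]
We give $U_\lambda$ the logarithmic structure defined by the finitely generated monoid $P_\lambda$, and write $t^\mu=\prod t_e^{\mu_e}$ for $\mu\in\ZZ^E$.

\begin{proposition} \label{prop:charts}
The logarithmic divisors having slope $\lambda_e$ at $q_e$, wherever that node is present, form an open subfunctor of $\Div_B$, represented by $U_\lambda$. These subfunctors cover $\Div_B$.
\end{proposition}

\begin{proof}
Let $S$ be a logarithmic scheme over $B$, with curve $\pi:C\to S$. The sheaf $Q=\oM_C^\gp/\pi^{-1}\oM_S^\gp$ is the constant sheaf $\ZZ$ on the nodes, with generator $\bar x_e$ on $q_e$. Thus $\lambda$ is a section of $\pi_\ast Q$. Consider the map
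\[
\pi_\ast(\oM_C^\gp)/\oM_S^\gp\to\pi_\ast Q .
\]
The stalks of a proper direct image are the sections over the geometric fibers \cite[XII, Th\'eor\`eme~5.1(i)]{SGA4}. On stalks, our map therefore takes a piecewise linear function to its slopes, and so it is injective.

Two sections of an \'etale sheaf agree on an open set, and slopes are preserved by base change, so having slopes $\lambda$ is an open condition. At any geometric point, a logarithmic divisor satisfies this condition for some $\lambda$: extend its slopes by zero on the contracted edges.

By injectivity, there is at most one logarithmic divisor over $S$ with slopes $\lambda$, and there is one exactly when \eqref{eqn:cycle} holds in every geometric fiber. Contracted edges have $\delta_e=0$, and $H_1(\Gamma)$ surjects onto the homology of each contraction. Hence the condition is that $t^{\lambda\gamma}\in M_S^\gp$ lie in $\cO_S^\ast$ for all $\gamma\in H_1(\Gamma)$. This says exactly that $t:\NN^E\to M_S$ extends to $P_\lambda$, necessarily uniquely. Such an extension is a $B$-morphism $S\to U_\lambda$.
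\end{proof}

\begin{corollary} \label{cor:algebraic}
$\Div$ is representable by an algebraic stack with a fine logarithmic structure. The projection to $\Mlog$ is locally of finite presentation, logarithmically \'etale, and surjective on logarithmic structures. It is an isomorphism over the locus of smooth curves, whose preimage is dense in $\Div$.
\end{corollary}

\begin{proof}
By the proposition, each $\Div_B$ is a fine logarithmic scheme. The charts $B$ form a strict smooth cover of $\Mlog$, so the first assertion follows by descent (see \cite[Appendix~A]{Olsson} for descent of fine logarithmic structures). The rest can be checked on $U_\lambda\to B$. This map is logarithmically \'etale because $P_\lambda^\gp=\ZZ^E$ \cite[Proposition~3.4]{Kato-Log}, and surjective on logarithmic structures because $P_\lambda$ is generated by $\NN^E$ and units. The smooth curves form the preimage of $\Gm^E\subset\Aff^E$, over which $\Spec\ZZ[P_\lambda]\to\Aff^E$ is an isomorphism. This torus is dense in the integral scheme $\Spec\ZZ[P_\lambda]$, and $U_\lambda\to\Spec\ZZ[P_\lambda]$ is smooth, hence open.
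\end{proof}

\subsection{Gluing parameters}

Let $b=\Spec k$ be a center of a combinatorial chart, with the logarithmic structure induced from $B$. Fix the coordinates $x_e,y_e$ at the nodes of $C_b$, and fix $\lambda\in\ZZ^E$. On the normalization $C_v$ of the component indexed by $v$, put
\[
N_v=\cO_{C_v}\Bigl(-\sum_h\lambda_hz_h\Bigr),
\]
where $z_h$ runs over the preimages of the nodes and $\lambda_h$ is the corresponding slope, directed away from $v$. For an edge $e:v\to w$, the fibers of $N_v$ and $N_w$ over the node have bases $x_e^{\lambda_e}$ and $y_e^{-\lambda_e}$. Let
\[
F_\lambda=\Spec k[P_\lambda]/(t_e)_{e\in E}
\]
be the fiber of $U_\lambda$ over $b$. Its coordinate ring is generated by the units $t^{\lambda\gamma}$, since every other monomial is divisible by some $t_e$.

\begin{proposition} \label{prop:gluing}
Let $\alpha$ be the universal logarithmic divisor over $F_\lambda$. There are units $u_e$ on $F_\lambda$ such that $\cO(-\alpha)$ is obtained from the pullbacks of the $N_v$ to $C_v\times F_\lambda$ by identifying $x_e^{\lambda_e}$ with $u_ey_e^{-\lambda_e}$ at each node, and
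\begin{equation} \label{eqn:holonomy}
\prod_eu_e^{\gamma_e}=t^{\lambda\gamma}\qquad\text{for all }\gamma\in H_1(\Gamma).
\end{equation}
In particular, the degree of $\cO(\alpha)$ on $C_v$ is the sum of the slopes directed away from $v$.
\end{proposition}

\begin{proof}
Represent $\alpha$ by the function vanishing at a chosen vertex. By \eqref{eqn:pl}, the product of the $t_e^{\pm\lambda_e}$ along a path from that vertex to $v$ is a lift $m_v\in M_{F_\lambda}^\gp$ of $\alpha(v)$. For $e:v\to w$, put $u_e=m_vt_e^{\lambda_e}m_w^{-1}$. This is a unit by \eqref{eqn:pl}, and the $m_v$ cancel around a cycle, giving \eqref{eqn:holonomy}.

The line bundle $\cO(-\alpha)$ is generated by any lift of $\alpha$. One lift on the smooth part of the component $v$ is $m_v$, and one near the node $e$ is
\[
m_vx_e^{\lambda_e}=m_wu_ey_e^{-\lambda_e}.
\]
Sending $m_v$ to $1$ therefore identifies the pullback of $\cO(-\alpha)$ to $C_v\times F_\lambda$ with $N_v$. It takes the generator at the node to $x_e^{\lambda_e}$ on one branch and to $u_ey_e^{-\lambda_e}$ on the other.
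\end{proof}

Every geometric point of $\Div$ lifts to some $F_\lambda$, for a suitable chart and center, so the formula for degrees holds on all geometric fibers.

\subsection{Finiteness}

\begin{theorem} \label{thm:finite}
The morphism $\aj:\Div\to\Pic$ is a logarithmic monomorphism, and is finite and unramified.
\end{theorem}

A proper unramified morphism is finite, so the theorem follows from Lemmas~\ref{lem:mono}, \ref{lem:unramified}, and~\ref{lem:proper}. We begin with the inequality used in the first and last of these.

\begin{lemma} \label{lem:bound}
Let $\alpha$ be a logarithmic divisor on a logarithmic curve $C$ over an algebraically closed field. If $\cO_C(-\alpha)$ has degree at most $d$ on every union of components of $C$, where $d\geq0$, then every slope of $\alpha$ has absolute value at most $d$.
\end{lemma}

\begin{proof}
Let $e:v\to w$ be an edge of nonzero slope, directed so that $\lambda_e>0$. Let $W$ be the set of vertices $z$ with $\alpha(z)\geq\alpha(w)$. It contains $w$ but not $v$. Every edge directed into $W$ from outside has positive slope, since otherwise \eqref{eqn:pl} would put its source in $W$. By Proposition~\ref{prop:gluing}, the sum of these positive slopes is the degree of $\cO_C(-\alpha)$ on the components in $W$. One of the summands is $\lambda_e$, so $\lambda_e\leq d$.
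\end{proof}

\begin{lemma} \label{lem:mono}
The morphism $\aj$ is a logarithmic monomorphism.
\end{lemma}

\begin{proof}
If $\aj(\alpha)=0$, then Lemma~\ref{lem:bound} applies with $d=0$ on each geometric fiber. All slopes of $\alpha$ vanish, so $\alpha=0$.
\end{proof}

\begin{lemma} \label{lem:unramified}
The morphism $\aj$ is unramified.
\end{lemma}

\begin{proof}
We must show that a tangent vector to a geometric fiber of $\aj$ is zero. Choosing a chart centered at the curve in question, we may regard the vector as a $k[\epsilon]$-point of some $F_\lambda$. It is thus enough to show that two such points $\phi,\psi$ with the same image in $\Pic$ are equal.

The two line bundles on $C_b\times\Spec k[\epsilon]$ are isomorphic. In the presentation of Proposition~\ref{prop:gluing}, an isomorphism acts on each $N_v$ by a scalar $c_v\in k[\epsilon]^\ast$, and compatibility at the node $e:v\to w$ reads $c_w\,\phi^\ast u_e=c_v\,\psi^\ast u_e$. The scalars cancel around cycles, so $\phi^\ast t^{\lambda\gamma}=\psi^\ast t^{\lambda\gamma}$ by \eqref{eqn:holonomy}. These functions generate the coordinate ring of $F_\lambda$, so $\phi=\psi$.
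\end{proof}

\begin{lemma} \label{lem:vertical}
Let $S$ be the spectrum of a discrete valuation ring, with generic point $\eta$, and let $M_S\subset\cO_S$ be the sheaf of functions invertible over $\eta$. Let $C$ be a logarithmic curve over $S$ with $C_\eta$ smooth. Every line bundle on $C$ that is trivial on $C_\eta$ is isomorphic to $\cO_C(\alpha)$ for some section $\alpha$ of $\oM_C^\gp$.
\end{lemma}

\begin{proof}
The line bundle is $\cO_C(D)$ for a Cartier divisor $D$ supported on the special fiber. Such divisors are the sections of $j_\ast\cO_{C_\eta}^\ast/\cO_C^\ast$, where $j$ is the inclusion of $C_\eta$. The logarithmic structure of $C_\eta$ is trivial, so there is a map
\[
\oM_C^\gp\to j_\ast\cO_{C_\eta}^\ast/\cO_C^\ast .
\]
We show that it is an isomorphism. The lifts of the section $\alpha$ corresponding to $D$ are then the local equations of $D$, whence $\cO_C(-\alpha)=\cO_C(-D)$.

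Let $\varpi$ be a uniformizer and let $A$ be the strict henselization of $C$ at a point of the special fiber. It is normal, since $C$ is Cohen--Macaulay and is regular away from finitely many points of codimension two. The stalk of the target is $A[1/\varpi]^\ast/A^\ast$. At a smooth point, $\varpi$ is prime in $A$, and both stalks are freely generated by it.

At a node $xy=t$, where $t$ has valuation $m>0$, the stalk of the source is freely generated by $\varpi$ and $x$. Their orders of vanishing along the two branches are $(1,1)$ and $(0,m)$, which proves injectivity. Now let $f\in A[1/\varpi]^\ast$. After multiplying by powers of $\varpi$ and $x$, we may assume that $f$ has orders $(0,r)$ with $0\leq r<m$. By normality, both factors in
\[
x=f\cdot(x/f)
\]
lie in $A$, and the second is not a unit. But $x$ is not in the square of the maximal ideal, because it is a coordinate on one branch. Hence $f$ is a unit.
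\end{proof}

\begin{lemma} \label{lem:proper}
The morphism $\aj$ is proper.
\end{lemma}

\begin{proof}
The assertion is local on $\Pic$. Let $B$ be a combinatorial chart, and let $Y$ be an affine scheme, \'etale over $\Pic_B$, on which the tautological class is represented by a line bundle $L$ on $C_Y$. We show that $X=\Div_B\times_{\Pic_B}Y$ is proper over $Y$. It is covered by the open subschemes $X_\lambda=U_\lambda\times_{\Pic_B}Y$. Each of these is of finite type over the noetherian scheme $Y$, being locally closed in $U_\lambda\times_BY$.

The degrees of $L^{-1}$ on unions of components of fibers have a common bound $d$. Indeed, choose a relatively ample $H$ such that $H\otimes L$ is also relatively ample, and take $d$ to be the largest degree of $H$ on a fiber. By Lemma~\ref{lem:bound}, the finitely many $X_\lambda$ with all $|\lambda_e|\leq d$ cover $X$. Thus $X$ is of finite type over $Y$.

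We may now apply Theorem~\ref{thm:valuative}. Let $\eta$ and $S=\Spec R\to Y$ be as in its statement. Since $X$ is \'etale over $\Div_B$, Corollary~\ref{cor:algebraic} shows that $C_\eta$ is smooth. The logarithmic divisor at $\eta$ is therefore zero, and $L$ is trivial on $C_\eta$.

Give $S$ the logarithmic structure of Lemma~\ref{lem:vertical}. By its definition, a morphism of schemes from $S$ to a logarithmic scheme is uniquely a logarithmic morphism, provided it sends $\eta$ to a point with trivial logarithmic structure. This applies to $S\to B$ and to any lift of it to $\Div_B$. Any such lift extends the given map on $\eta$, because $\Div_B\to B$ is an isomorphism over the smooth curves. The lifts required by Theorem~\ref{thm:valuative} are therefore the logarithmic divisors $\alpha$ on $C_S$ with $\aj(\alpha)=[L]$. One exists by Lemma~\ref{lem:vertical}, and it is unique by Lemma~\ref{lem:mono}.
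\end{proof}

This proves Theorem~\ref{thm:finite}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
A finite unramified morphism of schemes is, \'etale-locally on its target, a finite disjoint union of closed embeddings \cite[Tag~04HJ]{Stacks}. Apply this on a smooth cover of $\Pic$. By Corollary~\ref{cor:algebraic}, the embeddings are surjective on logarithmic structures, so they are closed embeddings of logarithmic schemes \cite[(3.1)]{Kato-Log}.
\end{proof}

\begin{remark}
In the category of saturated logarithmic schemes, $P_\lambda$ is replaced by its saturation. This replaces $U_\lambda$ by a scheme finite over it, so $\aj$ remains a finite logarithmic monomorphism.
\end{remark}

\subsection{An example with two branches} \label{sec:example}

The disjoint union in Corollary~\ref{cor:local} can have more than one term, even over a stable curve. The following is a case of the example in \cite[Section~4.4]{MW}.

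Take $g=1$ and $\mathbf a=(3,-3)$. Let $C_b$ consist of two smooth rational curves meeting at two nodes, with one marking on each, and direct both edges toward the component containing $p_1$. For $\lambda=(1,2)$ and for $\lambda=(2,1)$, the line bundle $\cO(\alpha)\otimes\cO(3p_1-3p_2)$ has degree zero on both components. In each case $F_\lambda\simeq\Gm$, with coordinate $t_1t_2^{-2}$ or $t_1^2t_2^{-1}$ respectively. By \eqref{eqn:holonomy}, this coordinate is the gluing parameter around the cycle, so each $F_\lambda$ maps isomorphically onto $\Pic^{(0,0)}(C_b)\simeq\Gm$. The two tori are disjoint in $\Div_B$ because their slopes differ. Every line bundle of multidegree $(0,0)$ on $C_b$ therefore has a preimage in each, and $\aj$ is not a monomorphism of the underlying algebraic stacks.

\end{document}
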